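\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb F_2}
\newcommand{\foe}{f_{\mathrm{oe}}}
\newcommand{\fo}{f_{\mathrm o}}

\title{A half-page proof of the linear bound for induced subgraphs\\ with prescribed degree parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prescribe a parity at each vertex of an $n$-vertex graph without isolated vertices. Gutin, Hao and Zhou proved that some induced subgraph on more than $c_*n$ vertices, where $c_*=0.09586\ldots>2/21$, has all its degrees of the prescribed parities. We prove the stronger bound $n/8$ in half a page, using only averaging and elementary linear algebra over $\F$. A short addition gives $n/5$, improving the best previous bound for arbitrary parities, $2n/11$.
\end{abstract}

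\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n\ge1$ vertices, and let $\ell\colon V\to\F$ be a labeling. A set $S\subseteq V$ is \emph{admissible} if $|N(v)\cap S|\equiv\ell(v)\pmod 2$ for every $v\in S$. Let $h_\ell(G)$ be the largest size of an admissible set. Put $\foe(G)=\min_\ell h_\ell(G)$, and write $\fo(G)$ for $h_\ell(G)$ when all labels are $1$.

\paragraph{Previous results.}
Suppose that $G$ has no isolated vertices. Ferber and Krivelevich~\cite{FK} proved $\fo(G)\ge n/10000$, settling a folklore conjecture recorded by Caro~\cite{Caro}. Caro also showed that the constant cannot exceed $2/7$. For arbitrary labelings, Ai, Guo, Gutin, Hao and Yeo~\cite{AGGHY} proved $\foe(G)\ge n/10004$. The main theorem of Gutin, Hao and Zhou~\cite{GHZ} is
\[
 \foe(G)>c_*n>\frac{2n}{21},\qquad c_*=0.0958626\ldots.
\]
Zeng~\cite{Zeng} then introduced odd cuts. For the all-one labeling he gave a short deduction of $\fo(G)\ge n/8$ from theorems of Gallai and Scott, proved $\fo(G)\ge n/5$, and remarked that the last constant can be improved marginally. Guo, Gutin, Hao, Shi, Zhang and Zhou~\cite{Guo} extended the cut method to all labelings and obtained $\foe(G)\ge 2n/11$, the best previous bound on $\foe$ known to us.

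\paragraph{What is new.}
Our main contribution is a simpler proof of the theorem of~\cite{GHZ}. Since $1/8>c_*$, that theorem follows in full from the next statement.

\begin{theorem}\label{thm:eighth}
If $G$ has no isolated vertices, then $h_\ell(G)\ge n/8$ for every labeling $\ell$.
\end{theorem}

Section~\ref{sec:proof} contains the whole proof. It quotes no result from graph theory and needs no cuts, dominating sets, minimal choices or analytic estimates. Section~\ref{sec:compare} compares it with earlier proofs. Section~\ref{sec:fifth}, which is not needed for Theorem~\ref{thm:eighth}, uses the same argument to prove a new bound.

\begin{theorem}\label{thm:fifth}
If $G$ has no isolated vertices, then $h_\ell(G)\ge n/5$ for every labeling $\ell$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:eighth}}\label{sec:proof}

Let $A$ be the adjacency matrix of $G$ over $\F$. Regard $\ell$ as a vector, identify sets with their indicator vectors, and write $|x|$ for the number of ones in $x$. Thus $x$ is admissible if and only if $(Ax)_v=\ell_v$ whenever $x_v=1$.

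Given $r\in\F^V$, put $s=Ar+\ell$, and let $z(r)$ be the number of vertices $v$ with $r_v=s_v=0$. Consider the following homogeneous linear system in the unknown $k\in\F^V$:
\begin{equation}\label{eq:system}
 r_v\,(Ak)_v=s_v\,k_v\qquad(v\in V).
\end{equation}

\medskip\noindent
\textbf{Step 1.} \emph{Some $r$ has $z(r)\ge n/4$.}

Choose $r$ uniformly at random. Each vertex $v$ has a neighbor and no loop, so $r_v$ and $s_v$ are independent uniform bits. Hence $z(r)$ has mean $n/4$.

\medskip\noindent
\textbf{Step 2.} \emph{For every $r$, the system \eqref{eq:system} has a solution with $|k|\ge z(r)$.}

At least $z(r)$ of its $n$ equations read $0=0$, so Gaussian elimination leaves at least $z(r)$ free variables. Set them all to $1$.

\medskip\noindent
\textbf{Step 3.} \emph{For every $r$, every solution $k$ of \eqref{eq:system} is the sum of two admissible vectors. In particular, $|k|\le 2h_\ell(G)$.}

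Delete the vertices with $r_v=k_v=0$, and restrict $A$ and all vectors to the remaining vertices. This changes neither $Ar$ nor $Ak$ on those vertices, and an admissible set of the remaining graph is admissible in $G$. Now $(r_v,k_v)\ne(0,0)$ for each $v$, so \eqref{eq:system}, which is the vanishing of a $2\times2$ determinant, gives
\[
 \bigl(s_v,(Ak)_v\bigr)=t_v\,(r_v,k_v)\qquad\text{for some }t_v\in\F .
\]
The symmetric matrix $M=A+\operatorname{diag}(t)$ therefore satisfies $Mr=Ar+s=\ell$ and $Mk=0$.

For every vector $w$ we have $w^{\mathsf T}Mw=t^{\mathsf T}w$, because the off-diagonal terms cancel in pairs and $w_v^2=w_v$. Hence $t\in(\ker M)^\perp=\operatorname{im}M$, say $t=My$. Both $x=r+y$ and $x=r+y+k$ then solve $Mx=\ell+t$, that is,
\[
 (Ax)_v+t_vx_v=\ell_v+t_v\qquad\text{for all }v .
\]
When $x_v=1$ this says $(Ax)_v=\ell_v$. So both vectors are admissible, and their sum is $k$.

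\medskip
The three steps give $n/4\le z(r)\le|k|\le2h_\ell(G)$. \qed

\section{Comparison with earlier proofs}\label{sec:compare}

The new ingredient is the system \eqref{eq:system}. We want to fill in the diagonal of $A$ so that $Mr=\ell$ and $Mk=0$. At a vertex $v$ these are two conditions on the single bit $t_v$. Eliminating $t_v$ leaves \eqref{eq:system}, which is linear and homogeneous in $k$. For $\ell=r=0$ we may take $k$ to be the all-one vector. Then $M$ is the Laplacian, and Step~3 becomes the usual algebraic proof of Gallai's theorem that $V$ splits into two sets inducing subgraphs with all degrees even.

The proof in~\cite{GHZ} derives an exact formula for a weighted count of admissible sets by a character expansion. It bounds this count from below by Jensen's inequality and from above by an entropy estimate, and then optimizes the weight. Of that proof we keep only the computation of the mean in Step~1.

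The shortest route we can assemble from the literature combines Step~1 with the inequality $2h_\ell(G)\ge z(r)$, which is due to Guo et al.~\cite{Guo}. This also gives $n/8$. Their proof of the inequality passes through an \emph{$\ell$-cut}: a pair of disjoint sets in which each vertex $v$ has $\ell(v)$ neighbors, modulo~$2$, on the opposite side. It has three parts.
\begin{enumerate}
\item A completion lemma constructs a large $\ell$-cut. One passes to a minimal subset of $r$, proves that the corresponding columns of a bipartite adjacency matrix are independent, and deduces that a transposed inhomogeneous system is solvable. One then selects a solution whose lost vertices are offset by the minimal set.
\item Gallai's theorem is applied to the subgraph induced by the cut.
\item Following Zeng, Gallai's partition is recombined with the two sides of the cut to give two disjoint admissible sets.
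\end{enumerate}
We let the two admissible sets overlap and control only their sum $k$. The conditions on $k$ are then homogeneous, so their solvability is automatic and $r$ can be used unchanged. The completion lemma is replaced by the two sentences of Step~2. The other two parts, including the proof of Gallai's theorem, are replaced by Step~3.

The remaining tools are known. Setting free coordinates to $1$ is standard and is also used in~\cite{Guo}. The fact that the diagonal of a symmetric matrix over $\F$ lies in its image is the folklore argument behind Gallai's theorem and Sutner's all-ones theorem; see~\cite{Caro96,Sutner}. A modified diagonal is also used to produce odd induced subgraphs in the Schur complement lemma of~\cite{AGGZ}.

\section{Proof of Theorem~\ref{thm:fifth}}\label{sec:fifth}

As in Zeng's proof for the all-one labeling~\cite{Zeng}, we balance a random subset of a dominating set against a construction from private neighbors, a device already used by Scott~\cite{Scott}. To handle arbitrary labels without loss, we dominate only the vertices of label~$1$, and we do not let a vertex dominate itself.

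Write $h=h_\ell(G)$. Let $D\subseteq V$ be inclusion-minimal such that every vertex of label~$1$, whether in $D$ or not, has a neighbor in $D$. Such a set exists because $V$ has this property. We prove that
\begin{equation}\label{eq:two}
 2h\ge \frac n2-\frac{|D|}4\qquad\text{and}\qquad 2h\ge|D| .
\end{equation}
Four times the first inequality plus the second gives $10h\ge2n$, as required.

\paragraph{The first inequality.}
Let $r$ be a uniformly random subset of $D$, and put $s=Ar+\ell$. If $v$ has a neighbor in $D$, then $s_v$ is a uniform bit independent of $r_v$. Otherwise $\ell_v=0$, and $s_v$ is always $0$. So the event $r_v=s_v=0$ has probability at least $1/2$ for $v\notin D$, and at least $1/4$ for $v\in D$. Some $r$ therefore has $z(r)\ge n/2-|D|/4$, and Steps~2 and~3 give $2h\ge z(r)$.

\paragraph{The second inequality.}
By minimality, for each $u\in D$ there is a vertex $p(u)$ of label~$1$ with
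\begin{equation}\label{eq:private}
 N(p(u))\cap D=\{u\}.
\end{equation}
In particular, $p$ is injective. Let $D_i$ be the set of vertices of $D$ with label $i$. Consider the graph on $D_1$ whose edges are the pairs $\{u,p(u)\}$ contained in $D_1$. It is a subgraph of $G[D]$, so by \eqref{eq:private} each of its edges has an end of degree one. It is therefore a forest, and has an independent set $Y$ with $|Y|\ge|D_1|/2$.

Put $R=D_0\cup Y$ and $P=p(Y)$. These sets are disjoint: $P$ misses $Y$ by independence, and misses $D_0$ because its vertices have label~$1$. Let $r$ and $k$ be the indicator vectors of $R$ and $R\cup P$, and put $s=Ar+\ell$. We check \eqref{eq:system} at each vertex $v$.
\begin{itemize}
\item If $v\notin R\cup P$, then $r_v=k_v=0$, so both sides vanish.
\item If $v\in P$, then $v$ has label~$1$ and exactly one neighbor in $R$. Thus $r_v=s_v=0$, and both sides vanish.
\item If $v\in R$, then $r_v=k_v=1$. By \eqref{eq:private}, $v$ has exactly one neighbor in $P$ if $v\in Y$, and none if $v\in D_0$. Hence $(Ak)_v=(Ar)_v+\ell_v=s_v$.
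\end{itemize}
Step~3 now gives $2h\ge|k|=|D_0|+2|Y|\ge|D|$. This proves \eqref{eq:two} and the theorem. \qed

\end{document}
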